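\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[headings]{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\prob}{\mathsf{P}}
\newcommand{\Ex}{\mathsf{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\go}{\omega}
\newcommand{\gth}{\vartheta}
\newcommand{\ceq}{\coloneqq}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title[A short proof of regularity for correlated Gaussian pinning]{A short proof of regularity in the localized phase\\ of pinning models with correlated Gaussian disorder}
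\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Giacomin, Legrand and Zamparo proved that, for stationary Gaussian charges with summable covariances, the free energy of the pinning model is strictly convex and of class Gevrey-$3$ in the localized phase, and that all derivatives of the finite-volume free energy converge. We give a short self-contained proof, which also improves the class to Gevrey-$2$. It has two ingredients. A deterministic inequality bounds the probability that two replicas never meet by a negative power of the partition function. An exact expansion over intervals then turns this bound into estimates on all derivatives, through Cauchy's formula. The same expansion yields the Central Limit Theorems for the contact number and for its quenched mean.

\medskip
\noindent\emph{AMS subject classification (2020 MSC)}: 60K37, 82B44, 60K35, 60F05
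\end{abstract}
\maketitle

\section{The pinning model in its localized phase}

\subsection{The model}

A pinning model describes a chain that gains or loses energy whenever it touches a defect line. When the attraction is strong enough the chain localizes: a positive fraction of its monomers lie on the line (see \cite{G07} for background). We are concerned with the regularity of the free energy in this regime, in the setting of Giacomin, Legrand and Zamparo \cite{GLZ}.

Write $\N\ceq\{1,2,\ldots\}$ and $\N_0\ceq\N\cup\{0\}$. Under a law $\prob$, with expectation $\Ex$, let $S\subset\N_0$ be a renewal set containing $0$ whose gaps have distribution
\[
p(t)=\frac{\ell(t)}{t^{1+\alpha}}>0\,,\qquad t\in\N\,,
\]
with $\alpha\ge0$ and $\ell$ slowly varying. Put $X_a\ceq\mathbf 1_{\{a\in S\}}$ and let $L_n\ceq X_1+\cdots+X_n$ be the \emph{contact number}. Given $h\in\R$ and \emph{charges} $\go=(\go_a)_{a\in\N_0}\in\R^{\N_0}$, the polymer measure and the partition function are
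\[
\frac{\dd\prob_{n,h,\go}}{\dd\prob}\ceq\frac{\ee^{\sum_{a=1}^n(h+\go_a)X_a}X_n}{Z_{n,h}(\go)}\,,\qquad
Z_{n,h}(\go)\ceq\Ex\Big[\ee^{\sum_{a=1}^n(h+\go_a)X_a}X_n\Big]\,.
\]
Thus, for $r\in\N$, $\partial_h^r\log Z_{n,h}(\go)$ is the $r$-th cumulant of $L_n$ under $\prob_{n,h,\go}$. The charges have law $\bbP$, and the symbols $\bbE$, $\Var$, $\Cov$, $\|\cdot\|_q$ refer to this law. Our standing hypothesis is the one of \cite{GLZ}.

\begin{assumption}\label{ass}
The charges are Gaussian, centered and stationary, and $\gamma(a)\ceq\bbE[\go_0\go_a]$ satisfies $\bar\gamma\ceq\sum_{a\in\N_0}|\gamma(a)|<\infty$.
\end{assumption}

The operator norm of a symmetric matrix is at most its largest absolute row sum. Hence the covariance matrix $\Gamma_n$ of $(\go_1,\ldots,\go_n)$ obeys
\begin{equation}\label{eq:Gamma}
\|\Gamma_n\|\le2\bar\gamma\,.
\end{equation}
Since $\gamma(a)\to0$, the shift $\gth\go\ceq(\go_{a+1})_{a\in\N_0}$ is ergodic \cite[\S14.2]{CFS}. As $Z_{m+n,h}(\go)\ge Z_{m,h}(\go)Z_{n,h}(\gth^m\go)$, Kingman's theorem provides, for each $h$, the \emph{free energy}
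\begin{equation}\label{eq:f}
f(h)\ceq\lim_{n\to\infty}\frac1n\bbE[\log Z_{n,h}]=\lim_{n\to\infty}\frac1n\log Z_{n,h}(\go)\qquad\bbP\text{-a.s.}
\end{equation}
It is convex and non-decreasing. Keeping only the configuration with the fewest or with the most contacts gives $f(h)\ge\max\{0,h+\log p(1)\}$, while \eqref{eq:Gamma} gives $\bbE[Z_{n,-\bar\gamma}]\le1$ and so $f(-\bar\gamma)=0$. The critical point $h_c\ceq\inf\{h:f(h)>0\}$ is therefore finite, and $(h_c,\infty)$ is the \emph{localized phase}. Below, a closed set $H\subset(h_c,\infty)$ is a non-empty closed subset of $\R$, so that $\inf H>h_c$. It may be unbounded.

\subsection{Main results}

Our main result is \cite[Theorem~1.3]{GLZ}, with $(r!)^2$ in place of $(r!)^3$.

\begin{theorem}\label{thm:main}
On $(h_c,\infty)$ the free energy is $\mathcal C^\infty$ and $f''>0$. For $\bbP$-a.e.\ $\go$, all compact $H\subset(h_c,\infty)$ and all $r\in\N_0$,
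\[
\lim_{n\to\infty}\sup_{h\in H}\Big|\frac1n\partial_h^r\log Z_{n,h}(\go)-f^{(r)}(h)\Big|
=\lim_{n\to\infty}\sup_{h\in H}\Big|\frac1n\bbE\big[\partial_h^r\log Z_{n,h}\big]-f^{(r)}(h)\Big|=0\,.
\]
Furthermore, each closed $H\subset(h_c,\infty)$ admits a constant $c>0$ for which
\[
\sup_{h\in H}|f^{(r)}(h)|\le c^r(r!)^2\,,\qquad r\in\N\,.
\]
\end{theorem}

The proof takes up Sections~\ref{sec:replicas} and~\ref{sec:regularity}. With little extra work it also gives the other two theorems of \cite{GLZ}. The first is Theorem~1.4 there, with the exponent $5/3$ improved to $3/2$. We denote by $\Phi$ the standard normal distribution function and set
\[
F_{n,h}(\go)\ceq\Ex_{n,h,\go}[L_n]\,.
\]

\begin{theorem}\label{thm:quenched}
For $\bbP$-a.e.\ $\go$:
\begin{enumerate}[label=(\roman*)]
\item each closed $H\subset(h_c,\infty)$ admits $\kappa_\go>0$ such that, for $n\in\N$, $h\in H$ and $x\ge0$,
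\[
\prob_{n,h,\go}\big[|L_n-F_{n,h}(\go)|>x\big]\le2\exp\Big\{-\kappa_\go\frac{x^2}{n+x^{3/2}}\Big\}\,;
\]
\item $\prob_{n,h,\go}\big[L_n-F_{n,h}(\go)\le x\sqrt{nf''(h)}\,\big]\to\Phi(x)$, uniformly in $x\in\R$ and in $h$ in compact subsets of $(h_c,\infty)$.
\end{enumerate}
\end{theorem}

The second is \cite[Theorem~1.5]{GLZ}, on the random centering.

\begin{theorem}\label{thm:centering}
There is a function $w:(h_c,\infty)\to[0,\infty)$ such that, for each closed $H\subset(h_c,\infty)$:
\begin{enumerate}[label=(\roman*)]
\item $|\bbE[F_{n,h}]-nf'(h)|$ is bounded uniformly in $n\in\N$ and $h\in H$;
\item $w$ is Lipschitz on $H$, and $\Var[F_{n,h}]/n\to w(h)$ uniformly on $H$;
\item if $H$ is compact and $w>0$ on $H$, then $\bbP\big[F_{n,h}-\bbE[F_{n,h}]\le x\sqrt{nw(h)}\,\big]\to\Phi(x)$, uniformly in $x\in\R$ and $h\in H$;
\item $w(h)\ge\big[\gamma(0)+2\sum_{a\in\N}\gamma(a)\big]f''(h)^2$ for $h\in H$.
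\end{enumerate}
\end{theorem}

\subsection{Discussion of the results}

\noindent\emph{Earlier work.}
For independent charges, smoothness of $f$ in the localized phase is due to Giacomin and Toninelli \cite{GT}, who built on ideas from \cite{BdH,DKP}. Giacomin and Zamparo \cite{GZ} weakened the assumptions and obtained the Gevrey-$3$ bound and the limit theorems, and \cite{GLZ} carried these over to Assumption~\ref{ass}. In all three papers the central estimate says that two independent replicas of the polymer are exponentially unlikely to have no common contact.

In \cite{GLZ} this estimate is Lemma~4.5. Its proof constructs an alternative free energy $\mu$, compares the charges with finite-range ones, and decouples distinct excursions. It then establishes large deviation bounds for the contact number and for long excursions, and ends with the two-replica analysis of \cite{GZ}. The passage to derivatives of $f$ uses the bounds on cumulants of all orders in \cite{GZ}.

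\medskip
\noindent\emph{What is simplified.}
Two replicas with no common contact collect exactly the same charges as a single polymer that visits their union. If they rarely alternate, their total weight is thus about $Z$ rather than $Z^2$. If they alternate often, there are many independent ways to make them meet. H\"older's inequality combines these two remarks into Proposition~\ref{prop:det}, which holds in every environment. One application of Gaussian concentration then gives the central estimate. None of the intermediate steps above is needed.

Next, we write $\log Z_{n,h}$ as a sum of terms indexed by intervals. An interval of length $m$ contributes a function that is holomorphic in a strip of width of order $1/m$, where it is controlled by a two-point correlation. The $r$-th derivative costs one factor $r!$ from Cauchy's formula and one more from the sum over $m$. No estimate on correlations of higher order is required.

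We are not aware of an earlier occurrence of Proposition~\ref{prop:det} or of the Gevrey-$2$ bound, and we do not claim that the exponent $2$ is optimal. Propositions~1.6 and~1.7 of \cite{GLZ}, on $\mu$ and on the largest excursion, are neither used nor reproved here.

\medskip
\noindent\emph{What is borrowed.}
The exchange of two replicas after a common contact and the use of concentration in this problem are in \cite{GT}. The insertion of a single contact, the combination of Birkhoff sums with the Arzel\`a--Ascoli theorem, and the reduction of strict convexity to a positive contact density are in \cite{GZ}. The expansion over intervals is M\"obius inversion, as in the finite lattice method \cite{dNE}. Deducing regularity from holomorphic pieces on shrinking strips, and bounding a variance from below by conditioning on a sublattice, are classical devices. In Section~\ref{sec:fluct} we use the standard method of cumulants (see \cite{DJS}) and Chatterjee's second order Poincar\'e inequality \cite{Cha}, which replaces the blocking argument of \cite{GLZ}. The use of the Gaussian covariance formula and the argument for Theorem~\ref{thm:centering}(iv) follow \cite{GLZ}. No result of \cite{GT,GZ,GLZ} is assumed.

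\subsubsection*{Organization of the paper}
Section~\ref{sec:replicas} proves the two-replica estimate. Section~\ref{sec:regularity} introduces the expansion and proves Theorem~\ref{thm:main}. Section~\ref{sec:fluct} derives Theorems~\ref{thm:quenched} and~\ref{thm:centering}.

\section{Two replicas in the localized phase}\label{sec:replicas}

It is convenient to allow an arbitrary field $u=(u_a)$ in place of $h+\go\ceq(h+\go_a)$. We write $Z_n(u)\ceq\Ex[\ee^{\sum_{a=1}^nu_aX_a}X_n]$, so that $Z_0=1$, and for real $u$ we denote by $\prob_{n,u}$ the corresponding polymer measure. In this section $u$ is real.

The \emph{gaps} of a set $A\subseteq\{1,\ldots,n-1\}$ are the intervals $(a,c)$ between consecutive points of $A\cup\{0,n\}$. Under $\prob_{n,u}$, the set $S\cap(0,n)$ equals $A$ with probability $W(A)/Z_n^-(u)$, where
\[
W(A)\ceq\prod_{a\in A}\ee^{u_a}\prod_{\text{gaps }(a,c)}p(c-a)\,,\qquad Z_n^-(u)\ceq\sum_AW(A)=\ee^{-u_n}Z_n(u)\,.
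\]
We use only two properties of $p$. Both follow from $p>0$ and Potter's bounds \cite[Theorem~1.5.6]{BGT}: for some $K\ge1$,
\begin{equation}\label{eq:p}
p(t)\le Kp(s)\quad\text{for all }s\le t\,,\qquad\qquad\inf_{t\in\N}\ee^{\eps t}p(t)>0\quad\text{for all }\eps>0\,.
\end{equation}
By the first one, inserting a site $b$ in a gap $(a,c)$ multiplies the weight $W$ by
\begin{equation}\label{eq:insert}
\ee^{u_b}\frac{p(b-a)p(c-b)}{p(c-a)}\ge\frac{\ee^{u_b}}K\max\{p(b-a),p(c-b)\}\,.
\end{equation}
Inserting the site $1$, or the site $n-1$, in the sets that miss it, we get
\begin{equation}\label{eq:ends}
\Ex_{n,u}[X_1]\ge\sigma(u_1)\,,\quad\Ex_{n,u}[X_{n-1}]\ge\sigma(u_{n-1})\,,\quad\text{where}\quad\sigma(x)\ceq\frac1{1+K\ee^{-x}/p(1)}\,.
\end{equation}
For $n=1$ these bounds are trivial.

\subsection{A deterministic inequality}

Let $Q_n(u)$ be the probability that two independent samples from $\prob_{n,u}$ have no common contact in $\{1,\ldots,n-1\}$. We write $x_-\ceq\max\{-x,0\}$.

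\begin{proposition}\label{prop:det}
Given $\eps>0$ and $M\ge0$, put
\[
Y_n(u)\ceq\log Z_n^-(u)-\sum_{a=1}^{n-1}(u_a+M)_--2\eps n\,.
\]
There is $\eta_o>0$, depending only on $p$, $\eps$ and $M$, such that $Q_n(u)\le\ee^{-\eta Y_n(u)}$ for all $\eta\in(0,\eta_o]$, all $n\in\N$ and all real fields $u$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:det}]
Write $Z\ceq Z_n^-(u)$ and $R\ceq\sum_{a=1}^{n-1}(u_a+M)_-$. Let $\sum^*$ denote the sum over ordered pairs $(A,A')$ of disjoint subsets of $\{1,\ldots,n-1\}$, so that $Z^2Q_n(u)=\sum^*W(A)W(A')$.

Given such a pair, put $U\ceq A\cup A'$. Color the points of $A\cup\{0\}$ red and those of $A'$ blue. For $b\in U$, let $b^-$ be the point preceding $b$ in $U\cup\{0\}$. Call $b$ a \emph{switch} if $b$ and $b^-$ have different colors, and let $B\subseteq U$ be the set of switches. The pair $(U,B)$ determines $(A,A')$. The \emph{own gap} of a red point is the gap of $A$ that starts there, and the own gap of a blue point is the gap of $A'$ that starts there. If $b$ is a switch, then $b$ lies strictly inside the own gap of $b^-$. Every other own gap coincides with the gap of $U$ that starts at the same point.

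\smallskip
\noindent\emph{Merging the replicas.}
The own gaps comprise all the gaps of $A$ and of $A'$, except for the first gap of $A'$, whose factor in $W(A')$ is at most $1$. Shortening $|B|$ of the own gaps produces the gaps of $U$. Hence $W(A)W(A')\le K^{|B|}W(U)$ by \eqref{eq:p}. With $x\ceq\eps/K$, summing first over $B\subseteq U$ gives
\begin{equation}\label{eq:merge}
\sum\nolimits^*W(A)W(A')\,x^{|B|}\le\sum_UW(U)(1+\eps)^{|U|}\le\ee^{\eps n}Z\,.
\end{equation}

\noindent\emph{Making the replicas meet.}
For $J\subseteq B$ consider the pair $(A\cup J,A'\cup J)$. It is obtained by inserting each $b\in J$ in the own gap of $b^-$. These gaps are distinct, so \eqref{eq:insert} yields
\[
W(A\cup J)W(A'\cup J)\ge W(A)W(A')\prod_{b\in J}y_b\,,\qquad y_b\ceq\frac{\ee^{u_b}p(b-b^-)}K\,.
\]
The map $(A,A',J)\mapsto(A\cup J,A'\cup J)$ is injective. Indeed, the union of the two new sets is $U$ and their intersection is $J$. Each point of $U\setminus J$ belongs to just one of them, which reveals its color. The colors of the points $b\in J$ are then found from left to right, each being opposite to that of $b^-$. Since all pairs of sets together have weight $Z^2$, summing over $(A,A',J)$ gives
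\begin{equation}\label{eq:meet0}
\sum\nolimits^*W(A)W(A')\prod_{b\in B}(1+y_b)\le Z^2\,.
\end{equation}
By \eqref{eq:p} we can fix $\tau\in(0,1)$ so small that $\ee^{-M}p(t)/(K\tau)\ge x^{-1}\ee^{-\eps t}$ for all $t\in\N$. The inequality between weighted arithmetic and geometric means and the bound $u_b\ge-M-(u_b+M)_-$ show that
\[
1+y_b\ge(1-\tau)+\tau\,\frac{y_b}\tau\ge\Big(\frac{y_b}\tau\Big)^\tau\ge\Big(x^{-1}\ee^{-\eps(b-b^-)-(u_b+M)_-}\Big)^\tau.
\]
As $\sum_{b\in B}(b-b^-)\le n$, it follows from \eqref{eq:meet0} that
\begin{equation}\label{eq:meet}
\sum\nolimits^*W(A)W(A')\,x^{-\tau|B|}\le\ee^{\tau(\eps n+R)}Z^2\,.
\end{equation}

\noindent\emph{Conclusion.}
Combine \eqref{eq:merge} and \eqref{eq:meet} by H\"older's inequality, with weights $\eta_o\ceq\tau/(1+\tau)$ and $1/(1+\tau)$. The powers of $x$ cancel, leaving
\[
Z^2Q_n(u)\le\big(\ee^{\eps n}Z\big)^{\frac\tau{1+\tau}}\big(\ee^{\tau(\eps n+R)}Z^2\big)^{\frac1{1+\tau}}=Z^2\ee^{-\eta_oY_n(u)}\,.
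\]
For $\eta<\eta_o$ use $Q_n\le Q_n^{\eta/\eta_o}$.
\end{proof}

\subsection{Averaging over the charges}

The Gaussian concentration inequality \cite[Theorem~5.5]{BLM} states that an $L$-Lipschitz function $g$ of a standard Gaussian vector satisfies $\bbE[\ee^{\eta(g-\bbE[g])}]\le\ee^{\eta^2L^2/2}$ for all $\eta\in\R$. Write $(\go_1,\ldots,\go_n)$ as $\Gamma_n^{1/2}$ times a standard Gaussian vector. By \eqref{eq:Gamma}, any function $g$ of $(\go_1,\ldots,\go_n)$ that is $L$-Lipschitz for the Euclidean norm then satisfies
\begin{equation}\label{eq:conc}
\bbE[\ee^{-\eta g}]\le\ee^{-\eta\bbE[g]+\eta^2\bar\gamma L^2}\,.
\end{equation}

\begin{corollary}\label{cor:decay}
Let $h_o>h_c$ and $Q_n^*(\go)\ceq\sup\{Q_n(u):u_a\ge h_o+\go_a\text{ for all }a\}$. Then $\bbE[Q_n^*]$ decays exponentially in $n$.
\end{corollary}

Suprema of this kind are measurable, since by continuity they can be taken over a countable set of values of $u-\go$.

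\begin{proof}[Proof of Corollary~\ref{cor:decay}]
Take $\eps\ceq f(h_o)/5>0$, and take $M$ so large that $\bbE[(h_o+\go_0+M)_-]\le\eps$. By \eqref{eq:f}, $\bbE[Y_n(h_o+\go)]\ge\eps n$ for large $n$. In each coordinate $Y_n$ is non-decreasing and $2$-Lipschitz, so its Euclidean Lipschitz constant is at most $2\sqrt n$. Fix $\eta\in(0,\eta_o]$ with $8\eta\bar\gamma\le\eps$. Proposition~\ref{prop:det} and \eqref{eq:conc} give, for large $n$,
\[
\bbE[Q_n^*]\le\bbE\big[\ee^{-\eta Y_n(h_o+\go)}\big]\le\ee^{-\eta\eps n+4\eta^2\bar\gamma n}\le\ee^{-\eta\eps n/2}\,.\qedhere
\]
\end{proof}

\section{Regularity of the free energy}\label{sec:regularity}

\subsection{An expansion over intervals}

Define $\phi_1\ceq\log Z_1$ and, for $m\ge2$,
\begin{equation}\label{eq:phi}
\phi_m(u)\ceq\log Z_m(u)-\log Z_{m-1}(\gth u)-\log Z_{m-1}(u)+\log Z_{m-2}(\gth u)\,.
\end{equation}
The function $\phi_m$ depends only on $u_1,\ldots,u_m$. The sum $\phi_1(u)+\cdots+\phi_k(u)$ telescopes to $\log Z_k(u)-\log Z_{k-1}(\gth u)$. Applying this to $\gth^au$ with $k=n-a$ and summing over $a$, we find
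\begin{equation}\label{eq:expansion}
\log Z_n(u)=\sum_{a=0}^{n-1}\sum_{m=1}^{n-a}\phi_m(\gth^au)\,.
\end{equation}
Let $D_m\ceq\{z\in\mathbb C^m:|\im z_a|<1/(4m)\text{ for all }a\}$.

\begin{lemma}\label{lem:phi}
For each $m\in\N$, $\phi_m$ extends holomorphically to $D_m$, where $|\im\phi_m|\le1$. If $m\ge2$, $z\in D_m$ and $u=\re z$, then
\[
|\im\phi_m(z)|\le\frac{2Q_m(u)}{\sigma(u_1)\sigma(u_{m-1})}\,.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:phi}]
On $D_m$, each partition function in the definition of $\phi_m$ is a sum of non-zero terms with argument in $[-1/4,1/4]$. So it does not vanish, and its argument lies in the same interval. Taking principal logarithms proves the first claim.

Let $m\ge2$. Put $\Theta\ceq\sum_{a=1}^m(\im z_a)X_a\in[-1/4,1/4]$ and $\langle V\rangle\ceq\Ex_{m,u}[V\ee^{\ii\Theta}]$. With $k_a\ceq p(1)\ee^{z_a}$, the renewal property gives
\begin{align*}
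Z_m(u)\langle1\rangle&=Z_m(z)\,,&Z_m(u)\langle X_1X_{m-1}\rangle&=k_1Z_{m-2}(\gth z)k_m\,,\\
Z_m(u)\langle X_1\rangle&=k_1Z_{m-1}(\gth z)\,,&Z_m(u)\langle X_{m-1}\rangle&=Z_{m-1}(z)k_m\,.
\end{align*}
Therefore, marking a second independent replica with primes,
\[
\ee^{\phi_m(z)}-1=\frac{\langle X_1X_{m-1}\rangle\langle1\rangle}{\langle X_1\rangle\langle X_{m-1}\rangle}-1
=\frac{\Ex_{m,u}^{\otimes2}\big[X_1(X_{m-1}-X'_{m-1})\ee^{\ii(\Theta+\Theta')}\big]}{\langle X_1\rangle\langle X_{m-1}\rangle}\,.
\]
On the event that the replicas have a common contact in $\{1,\ldots,m-1\}$, exchange their portions to the right of the first such contact. This involution preserves the product measure, $X_1$ and $\Theta+\Theta'$, and it reverses the sign of $X_{m-1}-X'_{m-1}$. The event thus contributes nothing, and the numerator has modulus at most $Q_m(u)$. In the denominator, \eqref{eq:ends} gives $\re\langle X_a\rangle\ge\cos(1/4)\sigma(u_a)$ for $a\in\{1,m-1\}$.

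Finally, $\ee^{\phi_m(z)}$ lies on the line through the origin at angle $y\ceq\im\phi_m(z)\in[-1,1]$. Hence $|\ee^{\phi_m(z)}-1|\ge|\sin y|\ge|y|\sin1$. The lemma follows because $\sin(1)\cos^2(1/4)>1/2$.
\end{proof}

\subsection{Bounds on the derivatives}

Fix a closed set $H\subset(h_c,\infty)$, and choose $\delta\in(0,1/4)$ such that $h_o\ceq\inf H-\delta>h_c$. Set
\[
\Delta_m(\go)\ceq\sup\big\{|\im\phi_m(z)|:z\in D_m,\ \re z_a\ge h_o+\go_a\text{ for }1\le a\le m\big\}\,.
\]
For $m\ge2$, Lemma~\ref{lem:phi}, H\"older's inequality and $Q_m^*\le1$ give
\[
\bbE[\Delta_m]\le2\,\bbE[Q_m^*]^{1/2}\,\bbE\big[\sigma(h_o+\go_0)^{-4}\big]^{1/2}\,.
\]
The last factor is finite because $\go_0$ is Gaussian. So, by Corollary~\ref{cor:decay}, there are $C,\lambda>0$ such that
\begin{equation}\label{eq:Delta}
\Delta_m\le1\quad\text{and}\quad\bbE[\Delta_m]\le C\ee^{-2\lambda m}\qquad\text{for all }m\in\N\,.
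\end{equation}

We use Cauchy's estimate in the following form. If $g$ is holomorphic near the disc $|\zeta|\le\varrho$ and $r\ge1$, then integrating its Taylor series term by term gives
\begin{equation}\label{eq:cauchy}
|g^{(r)}(0)|=\frac{r!}{\pi\varrho^r}\bigg|\int_0^{2\pi}\ee^{-\ii rs}\im g(\varrho\ee^{\ii s})\,\dd s\bigg|\le\frac{2\,r!}{\varrho^r}\max_{|\zeta|=\varrho}|\im g(\zeta)|\,.
\end{equation}

\begin{proposition}\label{prop:deriv}
The random variable $\Lambda\ceq2\sum_{m\in\N}\ee^{\lambda m}\Delta_m$ is integrable, and for all $n,r\in\N$ and all $\go$
\[
\sup_{h\in H}\big|\partial_h^r\log Z_{n,h}(\go)\big|\le\frac{(r!)^2}{(\delta\lambda)^r}\sum_{a=0}^{n-1}\Lambda(\gth^a\go)\,.
\]
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:deriv}]
Integrability follows from \eqref{eq:Delta}. For $h\in H$, apply \eqref{eq:cauchy} to $g(\zeta)=\phi_m(\zeta+h+\go)$ with $\varrho=\delta/m$. Since $(\lambda m)^r\le r!\,\ee^{\lambda m}$, we obtain
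\[
|\partial_h^r\phi_m(h+\go)|\le2\,r!\Big(\frac m\delta\Big)^r\Delta_m(\go)\le\frac{(r!)^2}{(\delta\lambda)^r}\,2\ee^{\lambda m}\Delta_m(\go)\,.
\]
Insert this bound in \eqref{eq:expansion}.
\end{proof}

\subsection{Smoothness and strict convexity}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:deriv} and Birkhoff's theorem to each half-line $[h_c+1/j,\infty)$, $j\in\N$. Outside a single null set, every closed $H\subset(h_c,\infty)$ then admits $c_\go\in(0,\infty)$ such that
\begin{equation}\label{eq:cumulants}
\sup_{h\in H}\big|\partial_h^r\log Z_{n,h}(\go)\big|\le n\,c_\go^r(r!)^2\,,\qquad n,r\in\N\,.
\end{equation}
Taking expectations in Proposition~\ref{prop:deriv} gives the same bound for $\bbE[\log Z_{n,h}]$, with a deterministic constant $c$. Here $\partial_h^r$ commutes with $\bbE$, because each cumulant of $L_n\in[0,n]$ is bounded uniformly in $h$ and $\go$. Also, almost surely \eqref{eq:f} holds for all rational $h$, and hence for all $h$, as $\frac1n\log Z_{n,h}$ is $1$-Lipschitz in $h$.

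The sequences $\frac1n\log Z_{n,h}(\go)$ and $\frac1n\bbE[\log Z_{n,h}]$ thus converge pointwise to $f$, and their derivatives of each order are locally bounded on $(h_c,\infty)$, uniformly in $n$. By the Arzel\`a--Ascoli theorem, $f$ is $\mathcal C^\infty$ there, and both sequences converge to it locally uniformly together with all derivatives. In the limit, $\sup_H|f^{(r)}|\le c^r(r!)^2$.

\smallskip
It remains to prove that $f''(h)>0$ for $h>h_c$. Put $u\ceq h+\go$ and condition $\prob_{n,u}$ on the variables $X_b$ with $b$ even. If $a\le n-1$ is odd and $X_{a-1}=X_{a+1}=1$, then the weight depends on $X_a$ only through a factor equal to $p(1)^2\ee^{u_a}$ or to $p(2)$. Such an $X_a$ is therefore conditionally independent of all the other variables, and it has conditional variance $\nu(u_a)$, where
\[
\nu(x)\ceq\frac{p(2)p(1)^2\ee^x}{(p(2)+p(1)^2\ee^x)^2}>0\,.
\]
The variance of $L_n$ is at least its mean conditional variance. Adding the bound obtained with the two parities exchanged, we get
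\[
2\,\partial_h^2\log Z_{n,h}(\go)\ge\sum_{a=1}^{n-1}\Ex_{n,u}[X_{a-1}X_{a+1}]\,\nu(u_a)\,.
\]
By the renewal property and \eqref{eq:ends}, used at $a-1$ and at $a$,
\[
\Ex_{n,u}[X_{a-1}X_{a+1}]\ge\Ex_{n,u}[X_{a-1}X_aX_{a+1}]\ge\Ex_{n,u}[X_{a-1}]\,\sigma(u_a)\sigma(u_{a+1})\,.
\]
Let $G(\go)\ceq\nu(h+\go_1)\sigma(h+\go_1)\sigma(h+\go_2)>0$. Since $\sum_{a=0}^{n-2}X_a\ge L_n-1$, for every $\eps>0$ we have
\[
2\,\partial_h^2\log Z_{n,h}(\go)\ge\sum_{a=0}^{n-2}\Ex_{n,u}[X_a]\,G(\gth^a\go)
\ge\eps\bigg(\Ex_{n,u}[L_n]-1-\sum_{a=0}^{n-2}\mathbf 1_{\{G(\gth^a\go)<\eps\}}\bigg).
\]
Take expectations, divide by $n$ and let $n\to\infty$ to obtain $2f''(h)\ge\eps\big(f'(h)-\bbP[G<\eps]\big)$. Convexity and $f(h)>0=f(h_c)$ imply $f'(h)>0$. The right-hand side is thus positive for small $\eps$.
\end{proof}

\section{Fluctuations of the contact number}\label{sec:fluct}

\subsection{Quenched concentration and CLT}

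\begin{proof}[Proof of Theorem~\ref{thm:quenched}]
Fix $\go$ for which \eqref{eq:cumulants} and the convergence in Theorem~\ref{thm:main} hold, and write $c\ceq c_\go$.

(i) Let $k\ge2$ be even. The $k$-th centered moment of $L_n$ is $k!$ times the coefficient of $t^k$ in $\exp\{\sum_{r=2}^kt^r\partial_h^r\log Z_{n,h}/r!\}$. Note that $r!\le2k^{r-2}$ for $2\le r\le k$. So, for $0<t\le1/(2ck)$, \eqref{eq:cumulants} gives
\[
\Ex_{n,h,\go}\big[(L_n-F_{n,h})^k\big]\le\frac{k!}{t^k}\exp\Big\{n\sum_{r=2}^kr!\,(ct)^r\Big\}\le\Big(\frac kt\Big)^k\ee^{4nc^2t^2}\,.
\]
For $x>0$, Markov's inequality with $t=\ee k/x$ bounds the probability in (i) by $\ee^{-k/2}$, provided that
\[
k\le k_*\ceq\min\bigg\{\sqrt{\frac x{2\ee c}}\,,\ \frac{x^2}{8\ee^2c^2n}\bigg\}\,.
\]
This bound is trivially true for $k=0$ as well. Taking the largest even $k\le k_*$, the probability is at most $\min\{1,\ee^{1-k_*/2}\}\le\ee^{1/2-k_*/4}\le2\ee^{-k_*/4}$. This proves (i), since $\min\{\sqrt x,x^2/n\}\ge x^2/(n+x^{3/2})$.

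(ii) Let $(h_n)$ be any sequence in a compact subset of $(h_c,\infty)$. Under $\prob_{n,h_n,\go}$, the variable $(L_n-F_{n,h_n})/\sqrt{nf''(h_n)}$ is centered, and its variance tends to $1$ by Theorem~\ref{thm:main}. By \eqref{eq:cumulants}, its cumulant of order $r\ge3$ is $O(n^{1-r/2})$. By the method of moments its distribution function converges to $\Phi$, and the convergence is uniform because $\Phi$ is continuous. As $(h_n)$ is arbitrary, (ii) follows.
\end{proof}

\subsection{The centering}

We need two Gaussian tools. Let $g,\tilde g$ be smooth functions of $\go_1,\ldots,\go_n$, bounded together with their derivatives, and let $\go'$ be an independent copy of $\go$. The covariance formula \cite[Lemma~6.2]{Bis} reads
\[
\Cov[g,\tilde g]=\sum_{i,j}\gamma(|i-j|)\int_0^1\bbE\Big[\partial_ig(\go)\,\partial_j\tilde g\big(s\go+\sqrt{1-s^2}\,\go'\big)\Big]\dd s\,,
\]
and so
\begin{equation}\label{eq:cov}
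|\Cov[g,\tilde g]|\le\sum_{i,j}\big|\gamma(|i-j|)\big|\,\|\partial_ig\|_2\,\|\partial_j\tilde g\|_2\,.
\end{equation}
The second order Poincar\'e inequality \cite[Theorem~2.2]{Cha} bounds the total variation distance between the law of $g$ and the normal law with the same mean and variance by
\begin{equation}\label{eq:chatterjee}
\frac{2\sqrt5\,\|\Gamma_n\|^{3/2}}{\Var[g]}\,\bbE\big[|\nabla g|^4\big]^{1/4}\,\bbE\big[\|\nabla^2g\|^4\big]^{1/4}\,,
\end{equation}
where $|\cdot|$ is the Euclidean norm and $\|\cdot\|$ the operator norm. The functions to which we apply these tools are admissible, since they and their derivatives are linear combinations of joint cumulants of the $X_a$.

\begin{proof}[Proof of Theorem~\ref{thm:centering}]
Fix $H$, and let $\delta$ and $\Delta_m$ be as in Section~\ref{sec:regularity}. With $\psi_m\ceq\sum_{i=1}^m\partial_i\phi_m$, differentiating \eqref{eq:expansion} gives
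\begin{equation}\label{eq:F}
F_{n,h}(\go)=\sum_{m=1}^n\sum_{a=0}^{n-m}\psi_m(h+\gth^a\go)\,.
\end{equation}
Let $h\in H$, and let $z$ belong to the polydisc $\max_a|z_a-h-\go_a|\le\delta/(2m)$. Then \eqref{eq:cauchy}, applied to $\zeta\mapsto\phi_m(\zeta+z)$ with $\varrho=\delta/(2m)$, gives $|\psi_m(z)|\le4m\Delta_m(\go)/\delta$. By Cauchy's estimates on the polydisc, every partial derivative $\mathrm D$ of order $0$, $1$ or $2$ satisfies
\begin{equation}\label{eq:beta}
\sup_{h\in H}\|\mathrm D\psi_m(h+\go)\|_4\le\beta_m\ceq32(m/\delta)^3\|\Delta_m\|_4\,.
\end{equation}
By \eqref{eq:Delta}, $\beta_m$ decays exponentially. For each $m$, a given charge appears in at most $m$ terms of \eqref{eq:F}, and each of these involves $m$ charges. Hence, for all $i\le n$ and $h\in H$,
\begin{equation}\label{eq:gradF}
\|\partial_iF_{n,h}\|_4\le\beta\quad\text{and}\quad\sum_{j=1}^n\|\partial_i\partial_jF_{n,h}\|_4\le\beta\,,\qquad\text{where}\quad\beta\ceq\sum_{m\in\N}m^2\beta_m<\infty\,.
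\end{equation}

(i) By \eqref{eq:F}, $\bbE[F_{n,h}]=\sum_{m\le n}(n-m+1)\bbE[\psi_m(h+\go)]$. Dividing by $n$ and letting $n\to\infty$ gives $f'(h)=\sum_m\bbE[\psi_m(h+\go)]$. Therefore $|\bbE[F_{n,h}]-nf'(h)|\le\sum_mm\beta_m\le\beta$.

\smallskip
(ii) For $m,l\in\N$ and $k\in\mathbb Z$, put $c_{m,l,k}(h)\ceq\Cov[\psi_m(h+\gth^a\go),\psi_l(h+\gth^{a+k}\go)]$. By stationarity this does not depend on $a\ge\max\{0,-k\}$. From \eqref{eq:cov} and \eqref{eq:beta},
\[
\sup_H|c_{m,l,k}|+\sup_H|c'_{m,l,k}|\le(1+m+l)\beta_m\beta_l\sum_{i=1}^m\sum_{j=1}^l\big|\gamma(|k+j-i|)\big|\,.
\]
The sum over $k$ is at most $2\bar\gamma\,ml(1+m+l)\beta_m\beta_l$, which is summable over $m$ and $l$. We may assume that $H$ is a half-line, so $w\ceq\sum_{m,l,k}c_{m,l,k}$ is Lipschitz on $H$. By \eqref{eq:F},
\[
\frac1n\Var[F_{n,h}]=\sum_{m,l,k}\frac{\#\{a:0\le a\le n-m,\ 0\le a+k\le n-l\}}n\,c_{m,l,k}(h)\,.
\]
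Each fraction lies in $[0,1]$ and tends to $1$. By dominated convergence, the sum tends to $w(h)$ uniformly on $H$. In particular $w\ge0$.

\smallskip
(iii) By \eqref{eq:gradF}, $\bbE[|\nabla F_{n,h}|^4]\le\beta^4n^2$ and
\[
\bbE\big[\|\nabla^2F_{n,h}\|^4\big]\le\sum_{i=1}^n\bbE\Big[\Big(\sum_{j=1}^n|\partial_i\partial_jF_{n,h}|\Big)^4\Big]\le\beta^4n\,.
\]
Here $\inf_Hw>0$, so (ii) gives $\Var[F_{n,h}]/(nw(h))\to1$ uniformly on $H$. By \eqref{eq:Gamma}, the bound \eqref{eq:chatterjee} for $g=F_{n,h}$ is then $O(n^{-1/4})$ uniformly on $H$. These two facts prove (iii).

\smallskip
(iv) Put $s\ceq\gamma(0)+2\sum_{a\in\N}\gamma(a)$ and $s_{n,i}\ceq\sum_{j=1}^n\gamma(|i-j|)$. Summability of $\gamma$ gives $\sum_{i=1}^n|s_{n,i}-s|=o(n)$. The total charge $T_n\ceq\go_1+\cdots+\go_n$ thus has variance $\sum_is_{n,i}=ns+o(n)$, and $s\ge0$. Note that $\sum_i\partial_iF_{n,h}=\partial_h^2\log Z_{n,h}$. Gaussian integration by parts, \eqref{eq:gradF} and Theorem~\ref{thm:main} then yield
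\[
\Cov[T_n,F_{n,h}]=\sum_{i=1}^ns_{n,i}\,\bbE[\partial_iF_{n,h}]=nsf''(h)+o(n)\,.
\]
The Cauchy--Schwarz inequality and (ii) give $s^2f''(h)^2\le s\,w(h)$. This is (iv) if $s>0$, and for $s=0$ the claim is just $w\ge0$.
\end{proof}

\end{document}
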